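\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}

\title{\Large\bf Every number in $[1/2,1)$ is a positive codegree density of $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $r\ge3$, each real number in $[1/(r-1),1)$ is the positive codegree Tur\'an density of a family of $r$-graphs. In particular, none of these numbers is a jump. The best previous result of this kind, due to Gao, Pikhurko, Rong and Sun, covers an interval of length less than $2^{-65}$ ending at $1$. Our proof adapts the perturbation of the $ABB$ pattern with which Liu and Mubayi showed that $4/9$ is a non-jump for the ordinary Tur\'an density. Together with a theorem of Balogh, Halfpap, Lidick\'y and Palmer, the result determines the positive codegree densities, and their jumps, everywhere outside $[2/(2r-1),1/(r-1))$.
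\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph, or $r$-graph, regarded as a set of edges, and let $v(H)$ be its order. The \emph{shadow} $\partial H$ consists of the $(r-1)$-sets that lie in an edge. For $S\in\partial H$, put $N_H(S)\coloneqq\{v\colon S\cup\{v\}\in H\}$. The \emph{minimum positive codegree} $\delta^+(H)$, introduced by Balogh, Lemons and Palmer~\cite{BLP}, is the least value of $|N_H(S)|$ over $S\in\partial H$, and is $0$ if $H$ has no edges. The \emph{positive codegree density} of a family $\F$ of $r$-graphs, each having an edge, is
\[
 \gamma^+(\F)\coloneqq\lim_{n\to\infty}\frac{\max\{\delta^+(H)\colon v(H)=n,\ H\text{ is }\F\text{-free}\}}{n}.
\]
Halfpap, Lemons and Palmer~\cite{HLP} began the study of this parameter, and Pikhurko~\cite{Pik} showed that the limit exists for every family. Let $\Gamma_r^+$ be the set of its values on non-empty, possibly infinite, families. We call $\alpha\in[0,1)$ a \emph{jump} if $\Gamma_r^+$ avoids $(\alpha,\alpha+c)$ for some $c>0$, and a \emph{non-jump} otherwise.

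Questions about jumps originate with Erd\H os~\cite{Erd}, in the setting of the ordinary Tur\'an density. There Frankl and R\"odl~\cite{FR} found the first non-jumps. Liu and Mubayi~\cite{LM} showed that $4/9$ is a non-jump for $3$-graphs, Liu and Pikhurko~\cite{LP} found intervals of densities, and Li and Liu~\cite{LL} realized all of $[4/9,1)$. For the minimum codegree, Mubayi and Zhao~\cite{MZ} proved that there are no jumps when $r\ge3$, and every number in $[0,1)$ is now known to be a density~\cite{GPRS,LL,LZ}.

The positive codegree does have jumps. Balogh, Halfpap, Lidick\'y and Palmer~\cite{BHLP} took up the problem of describing $\Gamma_r^+$ and its jumps. Extending a result of~\cite{HLP}, they proved that
\begin{equation}\label{eq:BHLP}
 \Gamma_r^+\cap\Big[0,\frac2{2r-1}\Big)=\Big\{0,\frac1r\Big\}.
\end{equation}
For $r=3$ they also realized $4/7$, $3/5$ and the numbers $k/(2k+1)$ with $k\ge2$. Recently Gao, Pikhurko, Rong and Sun~\cite[Theorem~1.4]{GPRS} proved that $[c,1)\subseteq\Gamma_r^+$ for all $r\ge3$, where $c=1-72/(2^{72}+152)$.

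The difficulty is that $\delta^+$ can go up when edges are deleted, because a set that leaves the shadow no longer counts. A construction therefore realizes a prescribed value only if none of its subgraphs, under any weighting of the vertices, does better. Constructions for the ordinary codegree typically fail this test, since they contain large cliques.

A natural reference point is the $ABB$ pattern, whose edges are the triples with one vertex in $A$ and two in $B$. Its positive codegree density is $1/2$, and it is the pattern responsible for the value $4/9$ in~\cite{LM}. We show that from this point on every value occurs.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $\alpha\in[1/(r-1),1)$. There is a family $\F$ of $r$-graphs such that $\gamma^+(\F)=\alpha$, while $\gamma^+(\F')>\alpha$ for every finite non-empty $\F'\subseteq\F$. In particular, every number in $[1/(r-1),1)$ is a non-jump.
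\end{theorem}

The core of the proof is the range $[1/2,2/3)$ for $3$-graphs. We take our main idea from Liu and Mubayi~\cite{LM}. They insert a $3$-graph into the part $B$ of the $ABB$ pattern, and show that whatever a weighting gains by concentrating on a few inserted edges is paid for by the $ABB$ edges that it loses. In our setting the payment is linear: the non-neighbours of a vertex of $B$ count against the weight of $A$. We use this in two constructions. The first is a cone, as in~\cite{LM}, and covers $(1/2,8/15]$. The second places an $ABB$ pattern on every ordered pair of three parts. Each part then makes its own payment, and the value depends on a sum $1/p+1/q+1/t$, where $p$ and $q$ are integers and $t$ is real. This covers $[8/15,2/3)$.

In place of the Steiner triple systems of~\cite{LM}, we insert a system of graphs on three ordered sets. This system is due to Gao, Pikhurko, Rong and Sun~\cite[Section~2]{GPRS}, who designed it for the ordinary codegree by developing a construction of Mubayi and Zhao~\cite{MZ}. Our first construction uses these graphs as links. The second uses their complements, for which we prove a reversed form of the key lemma of~\cite{GPRS}.

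Theorem~\ref{thm:main} and~\eqref{eq:BHLP} leave one interval undecided, of length $1/((r-1)(2r-1))$.

\begin{question}\label{q}
Does $\Gamma_r^+$ contain every number between $2/(2r-1)$ and $1/(r-1)$?
\end{question}

Section~\ref{sec:prelim} reduces the problem to weighted hypergraphs and describes the ordered system. Section~\ref{sec:local} bounds all weighted subgraphs of the two constructions. Section~\ref{sec:proof} gives matching weightings and deduces Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} discusses finite families and Question~\ref{q}. Two lemmas from Section~\ref{sec:prelim} are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite $r$-graph with at least one edge. A \emph{weighted subgraph} $(H,w)$ consists of a non-empty $H\subseteq G$ without isolated vertices and a function $w\colon V(H)\to[0,\infty)$. Vertices outside $H$ have weight $0$, and $w(U)$ denotes the total weight of a set $U$. A set $S\in\partial H$ \emph{misses} the vertices outside $N_H(S)$. We say that $(H,w)$ is \emph{admissible} if every $S\in\partial H$ misses weight at most $1$. Define
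\[
 h(G)\coloneqq\max\{w(V(H))\colon (H,w)\text{ is admissible}\}.
\]
Every vertex is missed by some member of $\partial H$, so the maximum exists, and a single edge shows that $h(G)>1$. Moving the weight of isolated vertices onto a vertex of an edge does not increase any missed weight. Hence, by scaling, for every non-empty $H\subseteq G$ and every non-negative weighting $w$ of $V(G)$,
\begin{equation}\label{eq:scale}
 \text{some }S\in\partial H\text{ misses weight at least }w(V(G))/h(G).
\end{equation}

Let $\Hs_r$ be the set of real numbers $h$ such that, for every $\varepsilon>0$, some $r$-graph $G$ satisfies $h-\varepsilon\le h(G)\le h$. Let $\F_\alpha$ be the family of all $r$-graphs $F$ with $\delta^+(F)>\alpha v(F)$. The following criterion is a routine blow-up argument; see the Appendix.

\begin{lemma}\label{lem:criterion}
If $h\in\Hs_r$ and $\alpha=1-1/h$, then $\gamma^+(\F_\alpha)=\alpha$.
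\end{lemma}

\begin{lemma}\label{lem:indep}
If $(H,w)$ is admissible and a set $I$ contains no edge of $H$, then $w(I)\le1$.
\end{lemma}

\begin{proof}
Take an edge $e$ with $|e\cap I|$ maximum, and a vertex $v\in e\setminus I$. Then $e\setminus\{v\}$ misses all of $I$.
\end{proof}

For $r=3$, two vertices are \emph{adjacent} if they form a pair of $\partial H$; no vertex is adjacent to itself. A pair $uv\in\partial H$ misses every vertex that is not adjacent to both $u$ and $v$. A triple has \emph{type} $UVW$ if its three vertices can be listed so that they lie in $U$, $V$ and $W$, respectively.

We now describe the ordered system of~\cite[Construction~2.3]{GPRS}. Let $R_0,R_1,R_2$ be disjoint finite subsets of $[0,1)$, let $R$ be their union, and let $\theta\in[0,1]$. For $i\in\{0,1\}$, the \emph{window} of $u\in R_i$ is
\[
 W(u)\coloneqq\{v\in R_{1-i}\colon (v-u)\bmod1<\theta\}.
\]
Define five graphs on $R$, reading the indices of the sets $R_i$ modulo $3$:
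\begin{itemize}[nosep]
\item $D_0$ consists of the pairs inside one of the sets $R_i$;
\item $D_1$ consists of the pairs $uv$ with $u\in R_i$, $v\in R_{i+1}$ and $u<v$, for some $i$;
\item $D_2$ consists of the pairs $uv$ with $u\in R_i$, $v\in R_{i+1}$ and $u>v$, for some $i$;
\item $D_3$ consists of the pairs $uv$ with $u\in R_0$ and $v\in W(u)$;
\item $D_4$ consists of the pairs $uv$ with $u\in R_1$ and $v\in W(u)$.
\end{itemize}
We write $D_j(u)$ for the neighbourhood of $u$ in $D_j$.

\begin{lemma}\label{lem:window}
Let $w$ be a non-negative weighting of $R$, and let $d>0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Suppose that $R_2\ne\emptyset$, and that $w(D_1(u))\ge d$ and $w(D_2(u))\ge d$ for all $u\in R$. Then some $u\in R_0\cup R_1$ has $w(W(u))\le w(R)-(3-\theta)d$.
\item Suppose that $R_0,R_1\ne\emptyset$, that $w(R_i)\le d$ for each $i$, and that $w(D_1(u))\le d$ and $w(D_2(u))\le d$ for all $u\in R$. Then some $u\in R_0\cup R_1$ has $w(W(u))\ge w(R)-(3-\theta)d$.
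\end{enumerate}
\end{lemma}

Part~(i) is a weighted version of~\cite[Lemma~2.5]{GPRS}. The Appendix proves the two parts together. In both constructions below, $n$ is a large integer and
\begin{equation}\label{eq:grid}
 R_i\coloneqq\{(3j+i)/(3n)\colon 0\le j<n\}.
\end{equation}
Lemma~\ref{lem:window} will be applied to the sets $R_i\cap V(H)$.

\section{The local estimates}\label{sec:local}

\subsection{A cone}

Fix a real number $\ell\ge8$, and write $\ell=m+4-\theta$ with an integer $m\ge5$ and $\theta\in[0,1]$. Let $B$ be the disjoint union of the \emph{classes} $C_1,\dots,C_m,R_0,R_1,R_2,F$, each of size $n$. The $3$-graph $Q$ on $B$ has the following edges.
\begin{enumerate}[label=(Q\arabic*),nosep]
\item All triples of type $C_iC_iC_{i+1}$ with $i<m$, of type $C_mC_mR_2$, or of type $FFC_1$.
\item All triples of type $C_iC_{i+1}U$, where $i\le m-2$ and $U\in\{C_{i+2},\dots,C_m,F\}$.
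\item All triples $uvc$ with $c\in C_i$ and $uv$ in the graph assigned to $C_i$. We assign $D_0$ to $C_1$, $D_1$ to $C_2$, $D_2$ to each of $C_3,\dots,C_{m-2}$, $D_3$ to $C_{m-1}$, and $D_4$ to $C_m$.
\item All triples of type $RFC_{m-1}$, $RFC_m$ or $R_2C_{m-1}C_m$.
\end{enumerate}
The neighbourhood in $Q$ of a pair inside a class is a single class, as indicated by the arrows
\begin{equation}\label{eq:cycle}
 C_1\to C_2\to\dots\to C_m\to R_2\to C_1,\qquad R_0,R_1,F\to C_1.
\end{equation}
As in~\cite{LM}, we form $\cone(Q)$ from $Q$ by adding a vertex $v_0$ and all triples $v_0uv$ with $u,v\in B$.

\begin{proposition}\label{prop:cone}
We have $h(\cone(Q))\le2+1/(\ell-1)$.
\end{proposition}

\begin{proof}
Let $(H,w)$ be admissible, with total weight $T$. We may assume that $T>2$. Put $a\coloneqq w(v_0)$ and $d\coloneqq T-1-a$.

Every $u\in B\cap V(H)$ lies in a pair of $\partial H$ that misses $v_0$: take $uv_0$ if this pair is in $\partial H$, and any pair of $\partial H$ containing $u$ otherwise. So the vertices of $B$ that are not adjacent to $u$ have weight at most $1-a$. In particular, $d>1-a\ge0$. Call a subset of $B$ \emph{heavy} if it has weight at least $d$. Then the following hold.
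\begin{enumerate}[label=(H\arabic*),nosep]
\item If $u,v\in B$ are adjacent, then $N_H(uv)\cap B$ is heavy. In particular, $uv$ lies in an edge of $H\cap Q$.
\item Every vertex of $B\cap V(H)$ is adjacent to some vertex of each heavy set. In particular, every heavy set contains two adjacent vertices.
\end{enumerate}

\begin{claim}\label{cl:heavy}
The classes $C_1,\dots,C_m$ and $R_2$ are heavy.
\end{claim}

\begin{proof}
It suffices to find two adjacent vertices in one class, since (H1) and (H2) then let us follow the arrows in~\eqref{eq:cycle}. Suppose that there are none. Then no class is heavy, and $H$ has no edge from (Q1).

If $H$ has an edge from (Q2), take one of type $C_iC_{i+1}U$ with $i$ minimum. Its vertices in $C_i$ and $U$ form a pair whose neighbours in $B$ all lie in $C_{i+1}$, because edges of type $C_{i-1}C_iU$ are excluded by minimality. So $C_{i+1}$ is heavy, a contradiction. Next, if $H$ has an edge of type $R_2C_{m-1}C_m$, then its vertices in $C_{m-1}$ and $C_m$ form a pair whose neighbours in $B$ all lie in $R_2$. This is again a contradiction.

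Hence every edge of $H\cap Q$ has one vertex in $C\coloneqq C_1\cup\dots\cup C_m$ and two in $R\cup F$. Such an edge exists by (H1). Applying (H1) to its two vertices in $R\cup F$ shows that $C$ is heavy. By (H2) and (H1), some edge of $H\cap Q$ has two vertices in $C$, a final contradiction.
\end{proof}

By Claim~\ref{cl:heavy} and (H2), each $u\in R\cap V(H)$ is adjacent to a vertex of every $C_i$. Using $C_2$ and $C_3$ in (H1), we get $w(D_1(u))\ge d$ and $w(D_2(u))\ge d$. Let $u$ be the vertex given by Lemma~\ref{lem:window}(i). Using $C_{m-1}$ if $u\in R_0$, and $C_m$ if $u\in R_1$, we get $w(W(u))+w(F)\ge d$. Therefore $w(R)+w(F)\ge(4-\theta)d$, and
\[
 T-a=w(B)\ge(m+4-\theta)d=\ell(T-1-a).
\]
Since $a\le1$, this gives $(\ell-1)T\le\ell+(\ell-1)a\le2\ell-1$.
\end{proof}

\subsection{Three parts}

Fix integers $p,q$ and a real number $t$ with
\begin{equation}\label{eq:param}
 p\ge2,\qquad q\ge\max\{5,2p\},\qquad t\ge q(q-1),
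\end{equation}
and put $\sigma\coloneqq1/p+1/q+1/t$. Note that $\sigma\le1/p+1/(q-1)\le3/4$. Write $t+1=k+4-\theta$ with a positive integer $k$ and $\theta\in[0,1]$. The three \emph{parts} are
\[
 X\coloneqq K\cup R\cup F,\qquad Y\coloneqq\{y_0,\dots,y_q\},\qquad Z\coloneqq\{z_0,\dots,z_p\},
\]
where $K,R,F$ are disjoint, $|K|=k$ and $|F|=n$. Extend the five graphs to $R\cup F$ as follows. Add to $D_0$ all pairs inside $F$, add to $D_3$ all pairs between $R_0$ and $F$, add to $D_4$ all pairs between $R_1$ and $F$, and leave $D_1,D_2$ unchanged. Call the resulting graphs $D_0^*,\dots,D_4^*$. The $3$-graph $P$ consists of all triples that meet exactly two parts, except for the triples $y_juv$ with $0\le j\le4$ and $uv\in D_j^*$.

\begin{proposition}\label{prop:three}
We have $h(P)\le1+2/(1+\sigma)$.
\end{proposition}

\begin{proof}
Let $(H,w)$ be admissible, with total weight $T$. We may assume that $T>2$. By Lemma~\ref{lem:indep}, each part has weight at most $1$. So each part meets $V(H)$, and any two parts together have weight more than $1$.

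\begin{claim}\label{cl:cross}
Let $V_1,V_2,V_3$ be the parts in any order, and let $u\in V_1$ and $v\in V_2$ be vertices of $H$. Then $u$ is adjacent to a vertex of $V_2$, and some pair of $\partial H$ misses $V_3$, the vertex $v$, and every vertex not adjacent to $u$.
\end{claim}

\begin{proof}
Suppose that $u$ is adjacent to no vertex of $V_2$. If $u$ is adjacent to some $u'\in V_1$, then $uu'$ misses $V_1\cup V_2$. Otherwise every pair of $\partial H$ containing $u$ misses $V_1\cup V_2$. Both are impossible. Now take the pair $uv$ if it is in $\partial H$, and otherwise any pair $uv'\in\partial H$ with $v'\in V_2$.
\end{proof}

Let $a,b,c$ be the largest weights of a vertex in $K,Y,Z$, respectively. Claim~\ref{cl:cross} gives
\begin{equation}\label{eq:basic}
 w(X)+b+c\le1,\qquad w(Y)+a+c\le1,\qquad w(Z)+a+b\le1.
\end{equation}
(If $K$ does not meet $V(H)$, then $a=0$ and we use any vertex of $X\cap V(H)$.)

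\medskip
\noindent\emph{Case 1: every vertex of $H$ in $R\cup F$ is adjacent to each of $y_0,\dots,y_4$.}

Put $s\coloneqq1-a-b-c$, and let $\xi,\eta,\zeta\ge0$ be the slacks in~\eqref{eq:basic}. Thus
\[
 w(X)=s+a-\xi,\quad w(Y)=s+b-\eta,\quad w(Z)=s+c-\zeta,\quad T=1+2s-(\xi+\eta+\zeta).
\]
Put $\beta\coloneqq b-\min_{0\le j\le4}w(y_j)\ge0$ and $d\coloneqq a+\zeta+\beta$. For $u\in(R\cup F)\cap V(H)$ and $j\le4$, the pair $uy_j$ misses $Z$, $y_j$, $u$ and $D_j^*(u)$. Hence
\begin{equation}\label{eq:cap}
 w(u)+w(D_j^*(u))\le1-w(Z)-w(y_j)\le d.
\end{equation}
We claim that $w(R\cup F)\le(4-\theta)d$. By~\eqref{eq:cap} with $j=0$, each of $R_0,R_1,R_2,F$ has weight at most $d$. This proves the claim if $d=0$, or if $R_0$ or $R_1$ is disjoint from $V(H)$. Otherwise~\eqref{eq:cap} with $j=1,2$ allows us to apply Lemma~\ref{lem:window}(ii). The vertex $u$ that it provides satisfies $w(W(u))+w(F)\le d$, by~\eqref{eq:cap} with $j=3$ or $j=4$, and the claim follows.

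We now have
\[
 w(X)\le ka+(4-\theta)d\le(t+1)a+4(\zeta+\beta),\qquad w(Y)\le(q+1)b-\beta,\qquad w(Z)\le(p+1)c.
\]
These rearrange to $ta\ge s-\xi-4\zeta-4\beta$, $qb\ge s-\eta+\beta$ and $pc\ge s-\zeta$. Dividing by $t,q,p$ and adding, we obtain
\[
 1-s\ge\sigma s-\frac\xi t-\frac\eta q-\Big(\frac1p+\frac4t\Big)\zeta+\Big(\frac1q-\frac4t\Big)\beta.
\]
The last term is non-negative, since $t\ge q(q-1)\ge4q$. Each of $1/t$, $1/q$ and $1/p+4/t$ is at most $(1+\sigma)/2$; for the third, this follows from $1/p+7/t\le1/2+7/20<1$. Hence $2s\le2/(1+\sigma)+\xi+\eta+\zeta$, which is the required bound on $T$.

\medskip
\noindent\emph{Case 2: some vertex $u\in X\cap V(H)$ is not adjacent to some $y_j$.} This includes the possibility that $y_j\notin V(H)$.

Put $Y'\coloneqq Y\setminus\{y_j\}$ and $a'\coloneqq w(y_j)$. By Claim~\ref{cl:cross}, the set $Y'$ meets $V(H)$. Let $v$ be a heaviest vertex of $H$ in $Y'$, and put $b'\coloneqq w(v)$. Then
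\[
 w(X)+b'+c\le1,\qquad w(Y')+a'+c\le1,\qquad w(Z)+a'+b'\le1,
\]
where the first two inequalities follow from~\eqref{eq:basic}, and the third from Claim~\ref{cl:cross} applied to $u$ and $v$. Let $\xi,\eta,\zeta\ge0$ be the slacks in these inequalities, and put $s\coloneqq1-a'-b'-c$. Now
\[
 T=1+2s+a'-(\xi+\eta+\zeta).
\]
From $w(Y')\le qb'$ and $w(Z)\le(p+1)c$, we get $(q-1)b'\ge s-\eta$ and $pc\ge s-\zeta$. With $\sigma'\coloneqq1/p+1/(q-1)$, it follows that $(1+\sigma')s\le1-a'+(\eta+\zeta)/2$. Since $\sigma\le\sigma'\le1$, we conclude that
\[
 T\le1+\frac{2(1-a')}{1+\sigma'}+a'\le1+\frac2{1+\sigma'}\le1+\frac2{1+\sigma}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the two estimates are asymptotically tight. For this it suffices to give a weighting of the right total weight in which every set of the shadow misses weight at most $1+O(1/n)$, since rescaling then makes it admissible. Weight assigned to a set is always spread evenly over its vertices.

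If each set $R_i$ in~\eqref{eq:grid} has weight $1$, then
\begin{equation}\label{eq:degrees}
 w(D_j(u))=
 \begin{cases}
 1+O(1/n),& j\in\{0,1,2\},\\
 \theta+O(1/n),& j\in\{3,4\}\text{ and }u\in R_0\cup R_1,\\
 0,& j\in\{3,4\}\text{ and }u\in R_2.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:base}
We have $[2,3)\subseteq\Hs_3$.
\end{proposition}

\begin{proof}
The complete $3$-graph $K_4^3$ has $h(K_4^3)=2$, by Lemma~\ref{lem:indep} and the uniform weighting. The next two claims cover the remaining values.

\begin{claim}
We have $(2,15/7]\subseteq\Hs_3$.
\end{claim}

\begin{proof}
Fix $\ell\ge8$. Give $F$ weight $1-\theta$ and every other class of $Q$ weight $1$, so that $w(B)=\ell$. We check that every pair in $B$ has a neighbourhood of weight at least $1-O(1/n)$ in $Q$.
\begin{itemize}[nosep]
\item For a pair inside a class, this follows from~\eqref{eq:cycle}.
\item A pair between $C_i$ and $C_{i+1}$ is joined to all but one vertex of $C_i$. A pair between $C_i$ and a class $U$ as in (Q2) is joined to $C_{i+1}$.
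\item A pair between $F$ and $C_{m-1}\cup C_m$ is joined to $R$, and a pair between $F$ and $R$ is joined to $C_m$.
\item A pair between two different sets $R_i$ is joined to $C_2$ or to $C_3$.
\item For a pair between $R$ and $C_i$ with $i\le m-2$, we use~\eqref{eq:degrees}.
\item A pair between $R_0\cup R_1$ and $C_{m-1}\cup C_m$ is joined to $F$ and to weight $\theta+O(1/n)$ in $R$. A pair between $R_2$ and one of $C_{m-1},C_m$ is joined to the other.
\end{itemize}
Now divide these weights by $\ell-1$, and give $v_0$ weight $1$. Every pair misses weight at most $1+O(1/n)$ in $\cone(Q)$, and the total weight is $2+1/(\ell-1)$. By Proposition~\ref{prop:cone}, this number lies in $\Hs_3$.
\end{proof}

\begin{claim}
We have $[15/7,3)\subseteq\Hs_3$.
\end{claim}

\begin{proof}
Every number in this interval has the form $1+2/(1+\sigma)$ with $0<\sigma\le3/4$. We expand $\sigma$ greedily. Let $p$ be the least positive integer with $1/p<\sigma$, let $q$ be the least positive integer with $1/q<\sigma-1/p$, and define $t$ by $\sigma=1/p+1/q+1/t$. Then $p\ge2$ and $1/t\le1/(q-1)-1/q$. If $p=2$, then $\sigma-1/p\le1/4$, so $q\ge5$. If $p\ge3$, then $\sigma-1/p\le1/(p(p-1))$, so $q>p(p-1)\ge2p\ge6$. Thus~\eqref{eq:param} holds.

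Put $s\coloneqq1/(1+\sigma)$, $a\coloneqq s/t$, $b\coloneqq s/q$ and $c\coloneqq s/p$, so that $s+a+b+c=1$. Give weight $a$ to each vertex of $K$ and to each set $R_i$, weight $(1-\theta)a$ to $F$, weight $b$ to each vertex of $Y$, and weight $c$ to each vertex of $Z$. The parts of $P$ then have weights $s+a$, $s+b$ and $s+c$, and the total is $1+2s$.

Consider a pair with vertices in two different parts. It misses the third part and its own two vertices. It misses nothing else unless it is $uy_j$ with $u\in R\cup F$ and $j\le4$, in which case it also misses $D_j^*(u)$. By~\eqref{eq:degrees}, we have $w(u)+w(D_j^*(u))\le a+O(1/n)$. So in all cases the pair misses weight at most $s+a+b+c+O(1/n)=1+O(1/n)$.

A pair inside $Y$ or $Z$ misses only its own part. A pair inside $X$ lies in at most three of the graphs $D_j^*$, so it misses weight at most $s+a+3b$. This is at most $1$, because $q\ge2p$ gives $c\ge2b$. By Proposition~\ref{prop:three}, it follows that $1+2s\in\Hs_3$.
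\end{proof}

This proves Proposition~\ref{prop:base}.
\end{proof}

Three operations extend this interval. The first two are variants of the usual join and suspension, and the third is a higher-uniformity form of $P$.

\begin{lemma}\label{lem:ops}
Let $r\ge3$ and $h\in\Hs_r$. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $h+1\in\Hs_r$;
\item $2-1/h\in\Hs_{r+1}$;
\item $3-2/h\in\Hs_{r+1}$, provided that $h\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be an $r$-graph on a set $X$ such that $h_0\coloneqq h(G)$ is at most $h$ and arbitrarily close to $h$. A \emph{face} of $G$ is a subset of an edge. Let $Y$ and $Z$ be disjoint sets of $n$ new vertices each. In each part we build a hypergraph $G'$ from $G$. For the upper bound on $h(G')$, we let $(H,w)$ be admissible in $G'$. For the lower bound, we let $(G_0,w_0)$ be admissible in $G$ with total weight $h_0$, and apply the same construction to $G_0$; this gives a subgraph of $G'$. A face $A$ of $G_0$ with $|A|<r$ lies in a member of $\partial G_0$, so
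\begin{equation}\label{eq:face}
 \text{the vertices that do not extend $A$ to a larger face of $G_0$ have $w_0$-weight at most $1$.}
\end{equation}

(i) Let $G'$ consist of $G$ and all $r$-sets $e\subseteq X\cup Y$ that meet both $X$ and $Y$ and for which $e\cap X$ is a face. Lemma~\ref{lem:indep} gives $w(Y)\le1$. Also $w(X)\le h$, by~\eqref{eq:scale} if $X$ contains an edge of $H$, and by Lemma~\ref{lem:indep} otherwise. For the lower bound, use $w_0$ and give $Y$ weight $1$. A shadow set inside $X$ or $Y$ misses weight at most $1$. Any other shadow set misses weight at most $1+O(1/n)$, by~\eqref{eq:face}. The total weight is $h_0+1$.

(ii) Let $G'$ be obtained by adding one new vertex $v_0$ to every edge of $G$. Deleting $v_0$ from an edge of $H$ gives a set that misses $X$, so $w(X)\le1$. By~\eqref{eq:scale}, some shadow set containing $v_0$ misses weight at least $w(v_0)+w(X)/h$. So the total weight is at most $1+(1-1/h)w(X)\le2-1/h$. For the lower bound, use $w_0/h_0$ and give $v_0$ weight $1-1/h_0$.

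(iii) Let $G'$ consist of all $(r+1)$-sets $e$ that meet exactly two of $X,Y,Z$ and for which $e\cap X$ is a face, possibly empty. For the lower bound, use $w_0/h_0$ and give each of $Y,Z$ weight $1-1/h_0$. A shadow set inside one part misses only that part. A shadow set meeting $Y$ and $Z$ misses only $X$ and its own vertices. A shadow set meeting $X$ and $Y$ misses $Z$, its own vertices in $Y$, and weight at most $1/h_0$ in $X$, by~\eqref{eq:face}. The case of $X$ and $Z$ is symmetric. So all missed weights are at most $1+O(1/n)$, and the total weight is $3-2/h_0$.

For the upper bound, we may assume that the total weight exceeds $2$, since $3-2/h\ge2$. By Lemma~\ref{lem:indep}, each part has weight at most $1$. So any two parts together have weight more than $1$, and therefore contain an edge of $H$. Take an edge $e\subseteq X\cup Y$ with $|e\cap X|$ maximum, and a vertex $y\in e\cap Y$. If $|e\cap Y|\ge2$, then $e\setminus\{y\}$ misses $X\cup Z$, which is impossible. Hence $\{f\subseteq X\colon f\cup\{y\}\in H\}$ is a non-empty subgraph of $G$. By~\eqref{eq:scale}, its shadow contains a set $S$ such that $S\cup\{y\}$ misses weight at least $w(X)/h$ in $X$. This set also misses $Z$, so $w(Z)\le1-w(X)/h$. By symmetry, $w(Y)\le1-w(X)/h$. The total weight is therefore at most $2+(1-2/h)w(X)\le3-2/h$.
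\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $r\ge3$ that
\[
 \Big[\frac{r-1}{r-2},\infty\Big)\subseteq\Hs_r.
\]
For $r=3$, this follows from Proposition~\ref{prop:base} and Lemma~\ref{lem:ops}(i). Suppose that it holds for $r$. By Lemma~\ref{lem:ops}(ii) and~(iii), the set $\Hs_{r+1}$ contains $[r/(r-1),2)$ and $[2,3)$. Lemma~\ref{lem:ops}(i) completes the induction step.

By Lemma~\ref{lem:criterion}, we have $\gamma^+(\F_\alpha)=\alpha$ for every $\alpha\in[1/(r-1),1)$. If $\F'\subseteq\F_\alpha$ is finite, then $\F'\subseteq\F_{\alpha'}$ for some $\alpha'\in(\alpha,1)$. Hence $\gamma^+(\F')\ge\gamma^+(\F_{\alpha'})=\alpha'>\alpha$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The current picture for $3$-graphs is as follows.
\begin{center}
\begin{tabular}{lll}
Range & Positive codegree densities & Source\\\hline
$[0,2/5)$ & exactly $0$ and $1/3$ & \cite{HLP,BHLP}\\
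$[2/5,1/2)$ & include $k/(2k+1)$ for all $k\ge2$ & \cite{BHLP}\\
$[1/2,1)$ & all numbers & Theorem~\ref{thm:main}
\end{tabular}
\end{center}
Both of our constructions contain $K_4^3$, whose blow-ups already have positive codegree density $1/2$. So they cannot enter the middle range, and Question~\ref{q} needs a different idea.

Infinite families are necessary in Theorem~\ref{thm:main}, but the conclusion about jumps holds for finite families too: their densities are dense in $[1/(r-1),1)$. This follows by sampling, as in~\cite{Pik}. Fix $\alpha$ in this interval and $\varepsilon>0$, let $M$ be large, and let $\F'$ consist of the $M$-vertex members of $\F_\alpha$. Then $\gamma^+(\F')\ge\alpha$. Suppose that $v(H)$ is much larger than $M$ and that $\delta^+(H)\ge(\alpha+\varepsilon)v(H)$. Take one edge of $H$ together with $M-r$ further vertices chosen at random. By Hoeffding's inequality and a union bound over fewer than $M^{r-1}$ sets, with positive probability every member of $\partial H$ inside the sample has more than $\alpha M$ neighbours in the sample. The sample then induces a member of $\F'$. Hence $\gamma^+(\F')\le\alpha+\varepsilon$.

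\appendix
\section*{Auxiliary proofs}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
An $\F_\alpha$-free $r$-graph is not itself in $\F_\alpha$, so $\gamma^+(\F_\alpha)\le\alpha$.

Let $G$ satisfy $h(G)\le h$. We first check that every blow-up of $G$ is $\F_\alpha$-free. Let $F$ be a non-empty subgraph of a blow-up, let $H\subseteq G$ be its projection, and let $w(v)$ be the number of vertices of $F$ that project to $v$. By~\eqref{eq:scale}, some $S\in\partial H$ misses weight at least $v(F)/h$. Choose $S'\in\partial F$ projecting to $S$. Then $N_F(S')$ projects into $N_H(S)$, so $\delta^+(F)\le(1-1/h)v(F)$ and $F\notin\F_\alpha$.

Now let $(H,w)$ be admissible in $G$, with total weight $h(G)$. Blow up $H$ to $N$ vertices, replacing each vertex $v$ by a non-empty class of size $w(v)N/h(G)+O(1)$. The result has minimum positive codegree at least $(1-1/h(G))N-O(1)$. Since $h(G)$ can be taken arbitrarily close to $h$, we get $\gamma^+(\F_\alpha)\ge\alpha$.
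\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
By scaling, we may assume that $d=1$. For real $\tau$, put
\[
 L_k(\tau)\coloneqq w(\{v\in R_k\colon v<\tau\}),\qquad L_k^+(\tau)\coloneqq w(\{v\in R_k\colon v\le\tau\}).
\]
If $\{i,j,k\}=\{0,1,2\}$ and $u\in R_i$, then $w(D_1(u))$ and $w(D_2(u))$ are, in some order,
\begin{equation}\tag{A.1}\label{eq:two}
 L_j(u)+w(R_k)-L_k(u)\qquad\text{and}\qquad L_k(u)+w(R_j)-L_j(u).
\end{equation}
In part~(i), we have $w(R_k)\ge1$ whenever $R_i\cup R_j\ne\emptyset$, as we see by applying~\eqref{eq:two} to the least element of $R_i\cup R_j$. Since $R_2\ne\emptyset$, this gives $w(R_0),w(R_1)\ge1$, and then $w(R_2)\ge1$.

In both parts, put $\varepsilon_k\coloneqq|w(R_k)-1|$ and $E\coloneqq\varepsilon_0+\varepsilon_1+\varepsilon_2$. The quantity $w(R)-(3-\theta)$ equals $\theta+E$ in part~(i) and $\theta-E$ in part~(ii). Define
\[
 J_k(\tau)\coloneqq
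 \begin{cases}
 [L_k(\tau)-\varepsilon_k,\,L_k(\tau)]&\text{in part (i)},\\
 [L_k(\tau),\,L_k(\tau)+\varepsilon_k]&\text{in part (ii)}.
 \end{cases}
\]
As $\tau$ increases, the interval $J_k(\tau)$ moves to the right, and it moves only when $\tau$ passes an element of $R_k$. All three intervals contain $0$ when $\tau<0$, and all contain $1$ when $\tau=1$. By~\eqref{eq:two}, the hypothesis of either part says that
\begin{equation}\tag{A.2}\label{eq:meet}
 J_j(u)\cap J_k(u)\ne\emptyset\qquad\text{whenever }\{i,j,k\}=\{0,1,2\}\text{ and }u\in R_i.
\end{equation}

We claim that $J_0(\tau)\cup J_1(\tau)\cup J_2(\tau)$ is an interval for every $\tau\notin R$. If not, then one of the three, say $J_k(\tau)$, lies strictly to the right of both others or strictly to the left of both others. In the first case, increase $\tau$ to the next element of $R_i\cup R_j$, or to $1$ if there is none. The intervals $J_i$ and $J_j$ have not moved, so $J_k$ is still disjoint from both. This contradicts~\eqref{eq:meet}, or the fact that all three contain $1$ at the end. In the second case, decrease $\tau$ and argue in the same way.

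So the union has length at most $E$. Hence, for $\{i,j\}=\{0,1\}$ and $\tau\notin R$,
\begin{equation}\tag{A.3}\label{eq:close}
 L_i(\tau)-L_j(\tau)\le E-\varepsilon_j\ \text{ in part (i)},\qquad
 L_j(\tau)-L_i(\tau)\le E-\varepsilon_j\ \text{ in part (ii)}.
\end{equation}

For part~(i), choose $i\in\{0,1\}$ and $u\in R_i$ to maximize $L_i^+(u)-u$, and put $j\coloneqq1-i$. We may assume that $W(u)\ne\emptyset$. Let $v$ be the last element of $W(u)$ in the cyclic order starting at $u$. The choice of $u$, and~\eqref{eq:close} with $\tau$ just above $u$, give
\[
 L_j^+(v)-L_j^+(u)\le v-u+L_i^+(u)-L_j^+(u)\le v-u+E-\varepsilon_j.
\]
The weight of $W(u)$ equals the left-hand side if $v>u$, and exceeds it by $w(R_j)=1+\varepsilon_j$ if $v<u$. In either case, $w(W(u))\le((v-u)\bmod1)+E\le\theta+E$.

For part~(ii), choose $i\in\{0,1\}$ and $u\in R_i$ to minimize $L_i(u)-u$, and put $j\coloneqq1-i$. If $W(u)=R_j$, then $w(W(u))=1-\varepsilon_j\ge\theta-E$. Otherwise let $v$ be the first element of $R_j\setminus W(u)$ in the cyclic order starting at $u$. The choice of $u$, and~\eqref{eq:close} with $\tau$ just below $u$, give
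\[
 L_j(v)-L_j(u)\ge v-u+L_i(u)-L_j(u)\ge v-u-E+\varepsilon_j.
\]
The weight of $W(u)$ equals the left-hand side if $v>u$, and exceeds it by $w(R_j)=1-\varepsilon_j$ if $v<u$. In either case, $w(W(u))\ge((v-u)\bmod1)-E\ge\theta-E$.
\end{proof}

\end{document}
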